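\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Small energy regularity for all orders and all targets]{Small energy regularity for fractional geometric problems: all orders and all targets}
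\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove small energy regularity for parabolic Ginzburg--Landau boundary reactions with an arbitrary closed vacuum manifold, with constants independent of $s\in(0,1)$. The energy threshold has the optimal order both as $s\searrow0$ and as $s\nearrow1$. We prove the same for stationary $s$-harmonic maps, and for stationary solutions of their heat flow, into any closed manifold. This extends results for spheres of Badran--Cozzi, Millot--Pegon--Schikorra and Du--Huang--Schikorra--Wang.
\end{abstract}

\maketitle

\section{Introduction}
A map $u$ with values in a closed manifold $N\subset\R^\ell$ is $s$-harmonic if $(-\Delta)^su\perp T_uN$. Da Lio and Rivi\`ere \cite{DR1,DR2} began the study of these maps on the line, with $s=\frac12$. In higher dimension singularities occur, and the basic tool is a small energy regularity theorem. For $s=\frac12$ it comes from the theory of harmonic maps with free boundary \cite{Scheven,MS}. For other values of $s$ it was proved by Millot, Pegon and Schikorra \cite{MPS} when $N$ is a sphere. See \cite{KNS,HXZ} for later work on spheres, and \cite{Schikorra} for related nonlocal systems with antisymmetric potentials. Hyder, Segatti, Sire and Wang \cite{HSSW} studied the flow $(\partial_t-\Delta)^su\perp T_uN$ through a Ginzburg--Landau approximation, for which they obtained small energy regularity when $s=\frac12$. Du, Huang, Schikorra and Wang \cite{DHSW} recently proved partial regularity for stationary solutions of the flow into spheres, for each fixed $s$, and expect their approach to extend to other targets. They also announce an extension of \cite{HSSW} to all $s$.

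\medskip

Badran and Cozzi \cite{BC}, motivated by nonlocal minimal surfaces of higher codimension, addressed the dependence on $s$. They proved small energy regularity for the Ginzburg--Landau flow with potential $(1-|u|^2)^2$, and for $s$-harmonic maps into spheres, with constants uniform for $s\in(s_0,1)$. Their smallness conditions concern the extension energy without its normalising factor, which is of order $1-s$ near $s=1$. Thus the admissible normalised energy tends to zero as $s\nearrow1$.

\medskip

We prove two theorems in which the normalised threshold does not depend on $s\in(0,1)$ and the target is arbitrary. Theorem \ref{thm:GL} concerns Ginzburg--Landau boundary reactions. Theorem \ref{thm:HM} concerns stationary weak solutions of the constrained flow, and is a fractional counterpart of the theorems of Bethuel \cite{Bethuel} and Moser \cite{Moser}. To our knowledge it is new for general targets even when $s\neq\frac12$ is fixed and the solution does not depend on time.

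\medskip

Theorem \ref{thm:GL} rests on Struwe's monotonicity formula \cite{Struwe,CS89} and on a subsolution built from two solutions, in the spirit of J\"ager and Kaul \cite{JK}. This subsolution replaces the Bochner inequality of \cite{BC} and needs no pointwise bound on the reaction term. For Theorem \ref{thm:HM} we adopt the plan of \cite{BC}: prove regularity for fixed $s$, then make the threshold uniform by a blow-up. For fixed $s$ we use a moving frame \cite{Helein}, obtained by parallel transport \cite{Kato} along the extension variable, much like Tao's caloric gauge \cite{Tao}. Hardy's inequality then takes the place of compensated compactness. The blow-up keeps track of the limiting energy measure, as in \cite{Lin}. As in \cite{MPS}, concentration is excluded because $2s$ is not an integer when $s\ne\frac12$.

\subsection{Main results}
Let $N\subset\R^\ell$ be a smooth compact submanifold without boundary. Let $F\colon\R^\ell\to[0,\infty)$ be smooth, with $F^{-1}(0)=N$ and $\liminf_{|p|\to\infty}F(p)>0$. We assume that $D^2F$ is bounded from below on $\R^\ell$, and positive definite on $(T_pN)^\perp$ at each $p\in N$. The model case is $F(p)=\frac14(1-|p|^2)^2$.

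Write $X=(x,z)\in\R^m\times[0,\infty)$, let $\nabla=\nabla_X$, and let lower case letters denote traces on $\{z=0\}$. For $s\in(0,1)$ put
\[
a=1-2s,\qquad \delta_s=2^{2s-1}\frac{\Gamma(s)}{\Gamma(1-s)},\qquad d\sigma=\delta_sz^a\,dX\,dt .
\]
Note that $\delta_s$ is comparable to $(1-s)/s$. We consider the boundary reaction problem
\begin{equation}\label{GL}
z^a\partial_tU=\div(z^a\nabla U),\qquad \delta_s\lim_{z\downarrow0}z^a\partial_zU=\lambda\nabla F(u),
\end{equation}
where $\lambda>0$, and the constrained problem
\begin{equation}\label{HM}
z^a\partial_tU=\div(z^a\nabla U),\qquad u\in N,\qquad \lim_{z\downarrow0}z^a\partial_zU\perp T_uN .
\end{equation}
These are the extensions \cite{CaSi,ST} of $(\partial_t-\Delta)^su=-\lambda\nabla F(u)$ and of $(\partial_t-\Delta)^su\perp T_uN$. The problem in \cite{BC} is \eqref{GL} with the model potential and $\lambda=\delta_s\eps^{-2s}$.

For $Z=(x,t)$, identified with $(x,0,t)$, let
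\[
Q_r(Z)=B_r(x)\times(t-r^2,t),\qquad Q_r^+(Z)=B_r(x)\times[0,r)\times(t-r^2,t).
\]
The energy measure and the scaled energy are
\[
d\mu=\tfrac12|\nabla U|^2d\sigma+\lambda F(u)\,dx\,dt|_{\{z=0\}},\qquad \E(U,Z,r)=r^{2s-m-2}\mu(Q_r^+(Z)),
\]
where the potential term is absent for \eqref{HM}. The terms \emph{regular} and \emph{stationary} are defined in Section \ref{sec:ext}. The first is the purely qualitative regularity that is also assumed in \cite{BC}.

\begin{theorem}\label{thm:GL}
There are $\eta_0,C>0$, depending only on $m$ and $F$, with the following property. Let $s\in(0,1)$ and $\lambda>0$, and let $U$ be a regular solution of \eqref{GL} in $Q_r^+(Z_0)$ with $\E(U,Z_0,r)\le\eta_0$. Then
\begin{equation}\label{main}
\sup_{Q_{r/2}(Z_0)}\big(r^2|\nabla_xu|^2+r^4|\partial_tu|^2\big)\le Cs\,\E(U,Z_0,r).
\end{equation}
\end{theorem}

To compare with \cite[Theorem 1]{BC}, let
\[
\G(X,t)=\frac{|t|^{s-1-m/2}}{\Gamma(s)(4\pi)^{m/2}}\,e^{-|X|^2/4|t|}\quad(t<0),\qquad
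\Phi=\frac1{\delta_s}\int_{\{R^2<t_0-t<4R^2\}}\G(\cdot-Z_0)\,d\mu .
\]
This $\Phi$ is the quantity $\Phi_\eps(U,Z_0,R)$ of \cite{BC}.

\begin{corollary}\label{cor:GL}
There are $\eta,C>0$, depending only on $m$ and $F$, with the following property. Let $U$ be a regular solution of \eqref{GL} in $\{z\ge0,\ t>0\}$, with finite energy on bounded time intervals, and let $t_0\ge4R^2$. If $\Phi\le\eta s^2/(1-s)$, then
\[
R^2|\nabla_xu|^2+R^4|\partial_tu|^2\le C\,\frac{1-s}{s}\,\Phi\qquad\text{for }|x-x_0|<\tfrac R2,\quad |t-t_0|<\tfrac{R^2}4 .
\]
\end{corollary}

This contains \cite[Theorem 1]{BC}, whose hypothesis is $\Phi\le\eta(m,\ell,s_0)$. No constant depends on the initial energy.

\begin{theorem}\label{thm:HM}
There are $\eta_0,C>0$, depending only on $m$ and $N$, with the following property. Let $s\in(0,1)$, and let $U$ be a stationary solution of \eqref{HM} in $Q_r^+(Z_0)$ with $\E(U,Z_0,r)\le\eta_0$. Then $u$ is smooth in $Q_{r/2}(Z_0)$ and \eqref{main} holds.

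Consequently, the trace of any stationary solution is smooth outside a relatively closed set of zero $(m+2-2s)$-dimensional parabolic Hausdorff measure.
\end{theorem}

\begin{corollary}\label{cor:HM}
There are $\eta,C>0$, depending only on $m$ and $N$, with the following property. Let $u\colon\R^m\to N$ be a stationary $s$-harmonic map in $B_r(x_0)$, with extension $U$. If
\[
\Psi:=r^{2s-m}\int_{\{|X-x_0|<r,\ z>0\}}z^a|\nabla U|^2\,dX\le\eta\,\frac{s}{1-s},
\]
then $u$ is smooth in $B_{r/2}(x_0)$, and $r^2|\nabla u|^2\le C(1-s)\Psi$ there.
\end{corollary}

\begin{remark}
The thresholds in Theorems \ref{thm:GL} and \ref{thm:HM} cannot be replaced by an unbounded function of $s$. For $m\ge3$ and $N=\Sp^2$, both statements fail for every $s$ once $\eta_0$ exceeds a dimensional constant (Proposition \ref{prop:sharp}).
\end{remark}

\begin{remark}
Corollary \ref{cor:HM} assumes stationarity, whereas \cite[Theorem 2]{BC} is stated under the monotonicity formula that stationarity implies. For fixed $s$ we need neither of them, only smallness of a Morrey norm (Proposition \ref{prop:fixed}). We do not prove that this Morrey threshold is uniform in $s$.
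\end{remark}

\subsection{The extended problem}\label{sec:ext}
A constant is \emph{universal} if it depends only on $m$, $N$ and, for \eqref{GL}, on $F$. Unless we say otherwise, $C$ and the constants in $\lesssim$ and $\simeq$ are universal. Both problems are invariant under parabolic dilations, with $\lambda$ replaced by $\lambda r^{2s}$.

On a relatively open subset of $\{z\ge0\}$, let $\W$ be the class of locally bounded $w$ with $\nabla w,\partial_tw\in L^2_{\rm loc}(\sigma)$. A \emph{test function} is an element of $\W$ with compact support; it need not vanish on $\{z=0\}$. Put
\[
\A(w,\xi)=\int(\partial_tw\cdot\xi+\nabla w\cdot\nabla\xi)\,d\sigma,\qquad \Delta_aw=z^{-a}\div(z^a\nabla w).
\]
A map $U\in\W$ solves \eqref{GL} if $\A(U,\Xi)=-\lambda\int\nabla F(u)\cdot\Xi\,dx\,dt$ for all test functions $\Xi$. It solves \eqref{HM} if $u\in N$ a.e.\ and $\A(U,\Xi)=0$ whenever the trace of $\Xi$ lies in $T_uN$. Solutions are smooth in $\{z>0\}$. For $g\in C^2(\R^\ell)$ and a scalar test function $\xi$, the chain rule gives
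\begin{equation}\label{chain}
\A(g(U),\xi)=\A(U,\xi\nabla g(U))-\int\xi\sum_iD^2g(U)(\partial_iU,\partial_iU)\,d\sigma .
\end{equation}

A solution is \emph{stationary} (compare \cite{Feldman,DHSW}) if
\begin{multline}\label{stat}
\int\Big(\partial_tU\cdot\big(\varphi\,\partial_tU+(f+\nabla\varphi)\cdot\nabla U\big)+\sum_{i,j}\partial_if_j\,\partial_iU\cdot\partial_jU\Big)d\sigma\\
\le\int(\partial_t\varphi+\div_xf)\,d\mu+\frac12\int\Big(\partial_zf_z+\frac azf_z\Big)|\nabla U|^2d\sigma
\end{multline}
for all smooth compactly supported functions $\varphi\ge0$ and vector fields $f$ with $f_z=0$ on $\{z=0\}$. A solution is \emph{regular} if it is continuous up to $\{z=0\}$ and $\nabla_xU,\partial_tU\in\W$. In that case the equation and interior estimates show that $z\partial_zU\in\W$, with zero trace. Testing with $\varphi\partial_tU+f\cdot\nabla U$ then gives equality in \eqref{stat}, so regular solutions are stationary.

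The extension of a stationary $s$-harmonic map is a time-independent stationary solution of \eqref{HM}. Indeed, the first outer and inner variations of the Gagliardo energy at $u$ equal those of $\frac{\delta_s}2\int z^a|\nabla U|^2$ at $U$, and these identities do not involve the target; see \cite{MPS,MSW}.

We use two results of \cite{ChSe} for the equation $|z|^a\partial_tw=\div(|z|^a\nabla w)$, always with $s$ fixed. Nonnegative subsolutions are locally bounded in terms of their weighted $L^1$ or $L^2$ norm, and solutions satisfy a local H\"older estimate. In particular, local boundedness is no restriction for \eqref{HM}, because $(|U|-\max_N|p|)_+$ is a subsolution with zero trace. We also use the iteration lemma \cite[Lemma 6.1]{Giusti}: if $h\ge0$ is bounded and $h(\rho)\le\frac12h(\rho')+A(\rho'-\rho)^{-\alpha}$ for $\rho_0\le\rho<\rho'\le\rho_1$, then $h(\rho_0)\le C_\alpha A(\rho_1-\rho_0)^{-\alpha}$.

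Finally, set
\[
\D(Z,r)=\E(U,Z,r)+r^{2s-m}\int_{Q_r^+(Z)}|\partial_tU|^2d\sigma .
\]
We have $\sigma(Q_r^+)\simeq r^{m+4-2s}/s$, and $|U-u|^2\le\frac{z^{2s}}{2s}\int_0^r y^a|\partial_zU(x,y,t)|^2dy$ for $z<r$. Hence
\begin{equation}\label{poinc}
\fint_{Q_r^+(Z)}|U-u|^2d\sigma\lesssim\D(Z,r),\qquad
\fint_{Q_r^+(Z)}\big(r^2|\nabla U|^2+r^4|\partial_tU|^2\big)d\sigma\lesssim s\,\D(Z,r).
\end{equation}

\section{Ginzburg--Landau boundary reactions}
The lemmas of this section are proved for both \eqref{GL} and \eqref{HM}, since we need them again in Section \ref{sec:HM}.

\subsection{The monotone quantity}
Let $U$ be a stationary solution in $Q_1^+$. Write $\mu=\mu_t\,dt$ and $\E_1=\E(U,0,1)$. Taking $f=0$ in \eqref{stat} and using Young's inequality, we get the local energy inequality
\begin{equation}\label{lei}
\operatorname*{ess\,sup}_{t-r^2<t'<t}\mu_{t'}\big(B_r(x)\times[0,r)\big)+\int_{Q_r^+(Z)}|\partial_tU|^2d\sigma\lesssim r^{-2}\mu(Q_{2r}^+(Z)).
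\end{equation}
For $t<0$ let
\[
K=|t|^{s-m/2}e^{-|X|^2/4|t|},\qquad b=\frac X{2t},\qquad \V U=\partial_tU+b\cdot\nabla U .
\]
Then $\nabla K=Kb$ and $\partial_tK=(\frac{2s-m}{2t}-|b|^2)K$. Insert $\varphi=\psi K$ and $f=\psi Kb$ in \eqref{stat}, where $\psi\ge0$ has compact support in $\{t<0\}$. After cancellations, and after dropping the term $s\lambda\int t^{-1}\psi KF(u)\le0$ on the right, we find
\begin{equation}\label{key}
\int K\big(\psi|\V U|^2+\V U\cdot(\nabla\psi\cdot\nabla U)\big)d\sigma\le\int K(\partial_t\psi+b\cdot\nabla\psi)\,d\mu .
\end{equation}
The same holds with any other centre $Z$, which we indicate by a subscript. Fix a cutoff $\zeta(X)$, equal to $1$ for $|X|\le\frac18$ and supported in $|X|<\frac14$. For $Z=(x,t)$ define
\[
\Theta(Z,r)=r^{-2}\int_{\{r^2<t-t'<4r^2\}}(\zeta^2K)_Z\,d\mu(X',t').
\]

\begin{lemma}[Monotonicity]\label{lem:mon}
If $|x|\le\frac12$, $0<r_1<r_2\le\frac14$ and $(t-4r_2^2,t-r_1^2)\subset(-1,0)$, then
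\begin{equation}\label{mon}
\Theta(Z,r_1)+\int_{\{4r_1^2<t-t'<r_2^2\}}(\zeta^2K)_Z|\V_ZU|^2d\sigma\le\Theta(Z,r_2)+Cr_2^2\,\E_1 .
\end{equation}
Moreover, for $Z\in\overline{Q_{1/2}}$ and $r\le\frac14$,
\begin{equation}\label{morrey}
\D(Z,r)+r^{2s-m}\operatorname*{ess\,sup}_{t-r^2<t'<t}\mu_{t'}\big(B_r(x)\times[0,r)\big)\lesssim\E_1 .
\end{equation}
\end{lemma}

\begin{proof}
Translate $Z$ to the origin. Let $\chi(t)$ be the compactly supported function with
\begin{equation}\label{chi}
\chi'=r_2^{-2}\mathbf 1_{(-4r_2^2,-r_2^2)}-r_1^{-2}\mathbf 1_{(-4r_1^2,-r_1^2)} .
\end{equation}
Then $0\le\chi\le3$, and $\chi=3$ where $-r_2^2<t<-4r_1^2$. With $\psi=\chi\zeta^2$, \eqref{key} and Young's inequality give
\[
\frac12\int\chi\zeta^2K|\V U|^2d\sigma\le\Theta(0,r_2)-\Theta(0,r_1)+C\int\chi K(1+|b|)|\nabla\zeta|\,d\mu .
\]
On $\spt\nabla\zeta$ we have $K(1+|b|)\lesssim|t|$, and \eqref{mon} follows.

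For $r\le\frac1{16}$ the definitions give
\begin{equation}\label{ET}
\E(U,Z,r)\lesssim\Theta\big((x,t+r^2),r\big).
\end{equation}
By \eqref{mon} with $r_2=\frac14$, the right side is at most $C\E_1$. For $\frac1{16}<r\le\frac12$ the bound $\E(U,Z,r)\lesssim\E_1$ is trivial. Now \eqref{morrey} follows from \eqref{lei}.
\end{proof}

\subsection{The two-point inequality}
Let $d=\dist(\cdot,N)$, and let $\pi$ be the nearest point projection onto $N$. Near $N$, let $\Pi(p)$ be the orthogonal projection onto $T_{\pi(p)}N$, and $\Pi^\perp=I-\Pi$. Fix $\nu\in C_c^\infty(\R^\ell,\R^\ell)$ with $\nu(p)=p-\pi(p)$ near $N$. Then $D\nu=\Pi^\perp$ on $N$. If $p,q$ lie in a small ball centred on $N$, then
\begin{gather}
|\Pi^\perp(p)(p-q)|\lesssim d(p)+d(q)+|p-q|^2,\label{geo1}\\
|\nabla F(p)|\lesssim d(p),\qquad \nu(p)\cdot\nabla F(p)\gtrsim d(p)^2,\label{geo2}\\
(\nabla F(p)-\nabla F(q))\cdot(p-q)\ge-C\,(d(p)+d(q))\,|p-q|^2 .\label{geo3}
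\end{gather}
The first bound holds because $N$ is smooth. The second line follows from the expansion $\nabla F(p)=D^2F(\pi(p))\nu(p)+O(d(p)^2)$, whose main term is normal to $N$. For \eqref{geo3}, suppose first that $|p-q|^2\le d(p)+d(q)$. Then $d\lesssim d(p)+d(q)$ on the segment $[p,q]$, and we use $D^2F\ge-Cd$. In the opposite case the expansion and \eqref{geo1} give $|\nabla F(p)\cdot(p-q)|\lesssim d(p)|p-q|^2$, and likewise for $q$.

Below, $\|\cdot\|$ is the Euclidean norm for \eqref{GL} and the $\ell^1$ norm for \eqref{HM}.

\begin{lemma}[Two-point inequality]\label{lem:two}
There are universal $A,C_0$ such that the following holds for all sufficiently small universal $\kappa>0$. Let $p_0\in N$ and
\[
\phi(p)=\|\nu(p)\|+A|p-p_0|^2 .
\]
Let $\xi\ge0$ be a test function, and let $U$ be a solution with $|u-p_0|\le2\kappa$ on $\spt\xi\cap\{z=0\}$. Then
\begin{equation}\label{one}
\A(\phi(U),\xi)\le-\int\xi|\nabla U|^2d\sigma .
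\end{equation}
If $V$ is another such solution of the same problem, and $|u-v|\le M$ on that set, then
\begin{equation}\label{two}
\A\big(|U-V|+C_0M(\phi(U)+\phi(V)),\,\xi\big)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
With a large universal $C_1$, put
\[
I(\xi)=\int\xi|\nabla U|^2d\sigma,\qquad \m_U(\xi)=C_1I(\xi)-\A(\|\nu(U)\|,\xi).
\]
For $\delta>0$ let $\Xi_\delta=\xi(U-V)(\delta^2+|U-V|^2)^{-1/2}$. We claim that $\m_U(\xi)\ge0$ and
\begin{equation}\label{claim}
\A(U,\xi(U-p_0))\lesssim\kappa\,\m_U(\xi),\qquad \A(U-V,\Xi_\delta)\lesssim M\big(\m_U(\xi)+\m_V(\xi)\big).
\end{equation}

For \eqref{GL}, apply \eqref{chain} to $g=(\delta^2+|\nu|^2)^{1/2}$. We have $D^2g\ge-C$ everywhere and $\nabla g=\nu/g$ near $N$. Letting $\delta\to0$ and using \eqref{geo2}, we obtain $\m_U(\xi)\gtrsim\lambda\int\xi\,d(u)\,dx\,dt$. Then \eqref{claim} follows from the equation, \eqref{geo2} and \eqref{geo3}.

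For \eqref{HM}, let $w^i=\nu^i(U)$. Apply \eqref{chain} to $g=\beta(\pm\nu^i)$, where $\beta$ is a smooth convex approximation of the positive part which vanishes on $(-\infty,0]$ and has $0\le\beta'\le1$. Then $\nabla g=0$ on $N$ and $D^2g\ge-C$. In the limit we see that the linear functionals
\[
L^i_\pm=CI-\A(w^i_\pm,\cdot)
\]
are nonnegative on nonnegative test functions. Hence, if $h$ is a test function with $|h|\le\xi$,
\[
\A(w^i,h)=L^i_-(h)-L^i_+(h)\le L^i_-(\xi)+L^i_+(\xi)=2CI(\xi)-\A(|w^i|,\xi).
\]
Let $\Xi$ be a test function with $|\Pi^\perp(u)\Xi|\le\xi$ on $\{z=0\}$. Let $h^i$ be the $i$-th component of $D\nu(U)\Xi$, truncated to the interval $[-\xi,\xi]$. The trace of $\Xi-\sum_ih^i\nabla\nu^i(U)$ is tangent to $N$. So the equation and \eqref{chain} give
\[
\A(U,\Xi)=\sum_i\A\big(U,h^i\nabla\nu^i(U)\big)\le\sum_i\A(w^i,h^i)+CI(\xi)\le\m_U(\xi).
\]
The choice $\Xi=0$ shows that $\m_U(\xi)\ge0$. On $\{z=0\}$ we have $|\xi(u-p_0)|\le2\kappa\xi$, and $|\Pi^\perp(u)\Xi_\delta|+|\Pi^\perp(v)\Xi_\delta|\lesssim M\xi$ by \eqref{geo1}. This proves \eqref{claim}.

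Now take $2A=C_1+1$. For small $\kappa$, \eqref{chain} and \eqref{claim} give
\[
\A(\phi(U),\xi)=-\m_U(\xi)-I(\xi)+2A\,\A(U,\xi(U-p_0))\le-\tfrac12\m_U(\xi)-I(\xi).
\]
This implies \eqref{one}. By convexity,
\begin{equation}\label{kato}
\A\big((\delta^2+|U-V|^2)^{1/2},\xi\big)\le\A(U-V,\Xi_\delta).
\end{equation}
Letting $\delta\to0$ and using \eqref{claim} again, we obtain \eqref{two}.
\end{proof}

\subsection{Small energy regularity}

\begin{proposition}\label{prop:cont}
There is a universal $\eta_1>0$ with the following property. Let $U$ be a solution of \eqref{GL} or \eqref{HM} which is continuous in $Q_1^+$. Suppose that $\D(Z,r)\le\eta\le\eta_1$ whenever $Q_r(Z)\subset Q_1$. Then $u$ is Lipschitz in $Q_{1/4}$, and $|\nabla_xu|^2+|\partial_tu|^2\lesssim s\eta$ there.
\end{proposition}

\begin{proof}
\emph{Step 1.} We prove the estimate in $Q_{1/2}$ under the extra assumption $\osc_{Q_1}u\le\kappa$, where $\kappa$ is small and universal. For $\tau\ge0$ and $|y|+\tau\le\frac18$, put
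\[
V(x,z,t)=U(x+y,z,t-\tau),\qquad M(\rho)=\sup_{Q_\rho}|u-v| .
\]
Let $\frac12\le\rho<\rho'\le\frac34$, $r=\rho'-\rho$ and $Z\in Q_\rho$, so that $Q_r(Z)\subset Q_{\rho'}$. We claim that
\begin{equation}\label{absorb}
|u-v|(Z)\le C\fint_{Q_r^+(Z)}|U-V|\,d\sigma+\tfrac12M(\rho').
\end{equation}

Suppose first that $U$ solves \eqref{GL} with $\lambda\le\lambda_0$. By \eqref{kato} and the lower bound on $D^2F$, we have $\A(|U-V|,\xi)\le C\lambda_0M(\rho')\int\xi\,dx\,dt$ for test functions $\xi\ge0$ in $Q_{\rho'}^+$. Lemma \ref{lem:mean} gives \eqref{absorb} if $\lambda_0$ is a small universal constant.

In the remaining cases there is $p_0\in N$ with $|u-p_0|\le2\kappa$ in $Q_1$. This is clear for \eqref{HM}. For \eqref{GL} it follows from $\int_{Q_1}F(u)\le\eta_1/\lambda_0$, once $\eta_1$ is small in terms of $\kappa$ and $\lambda_0$. Since $\phi(p)\lesssim|p-p_0|+|p-p_0|^2$, \eqref{poinc} gives
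\[
\fint_{Q_r^+(Z)}\big(\phi(U)+\phi(V)\big)\,d\sigma\lesssim\kappa+\sqrt{\eta_1}.
\]
Apply Lemma \ref{lem:mean} to the subsolution in \eqref{two}, with $M=M(\rho')$. We get \eqref{absorb} by choosing first $\kappa$ and then $\eta_1$ small.

By \eqref{poinc}, the average in \eqref{absorb} is at most $Cr^{-m-4}(|y|+\tau)\sqrt{s\eta}$. The iteration lemma gives $M(\frac12)\lesssim(|y|+\tau)\sqrt{s\eta}$, which is the desired estimate.

\emph{Step 2.} After shrinking $Q_1$ by an arbitrarily small amount, we may assume that $u$ is uniformly continuous. Consider the statement
\[
(P_r)\qquad \osc_{Q_r(Z)}u\le\kappa\quad\text{whenever }Q_{2r}(Z)\subset Q_1 .
\]
It holds for all small $r$. Assume $(P_{r/2})$, and let $Q_{2r}(Z)\subset Q_1$. For $Z'\in Q_r(Z)$ we have $Q_r(Z')\subset Q_1$, so Step 1 applies in $Q_{r/2}(Z')$. It gives $r|\nabla_xu|+r^2|\partial_tu|\lesssim\sqrt{\eta_1}$ in $Q_{r/4}(Z')$. These cylinders cover $Q_r(Z)$, so $\osc_{Q_r(Z)}u\le C\sqrt{\eta_1}\le\kappa$ if $\eta_1$ is small. Thus $(P_r)$ holds. By induction $(P_{1/2})$ holds, and we conclude by applying Step 1 in $Q_{1/2}$.
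\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GL}]
Every point of $Q_{r/2}(Z_0)$ lies in $Q_{r/64}(Z)$ for some $Z\in Q_{r/2}(Z_0)$, and $\E(U,Z,r/4)\lesssim\E(U,Z_0,r)$. By scaling, it suffices to prove the estimate in $Q_{1/16}$ for a bounded solution in $Q_1^+$ with $\E_1$ small. By \eqref{morrey}, Proposition \ref{prop:cont} applies in $Q_{1/4}$ with $\eta=C\E_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GL}]
Normalise so that $Z_0=0$ and $R=1$. Since $\delta_s\Gamma(s)\simeq(1-s)/s^2$, there is a set of positive measure of times $t_1\in(-4,-1)$ for which
\[
\int e^{-|X|^2/4|t_1|}d\mu_{t_1}\lesssim\frac{1-s}{s^2}\,\Phi .
\]
The function $\varphi=\exp\big(-\frac{|X|^2}{2(|t_1|-t)}\big)$ satisfies $\partial_t\varphi+|\nabla\varphi|^2/(2\varphi)=0$, and it equals the above weight at $t=t_1$. By \eqref{stat} with $f=0$ and Young's inequality, $t\mapsto\int\varphi\,d\mu_t$ is essentially nonincreasing on $(t_1,\frac14)$. Finiteness of the energy is used only to remove a spatial cutoff here. Since $\varphi\gtrsim1$ on $B_1\times[0,1)\times(-1,\frac14)$, we get
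\[
\E(U,(0,t'),1)\lesssim\frac{1-s}{s^2}\,\Phi\qquad\text{for }0\le t'\le\tfrac14 .
\]
Now apply Theorem \ref{thm:GL} at these points.
\end{proof}

\section{Fractional harmonic maps and their flow}\label{sec:HM}
By Proposition \ref{prop:cont}, the main point in Theorem \ref{thm:HM} is continuity. We first prove it with a threshold that depends on $s$.

\subsection{Parallel transport}

\begin{proposition}\label{prop:fixed}
For each $s\in(0,1)$ there is $\bar\eta_s=\bar\eta_s(m,N)>0$ with the following property. If $U$ solves \eqref{HM} in $Q_1^+$ and $\D(Z,r)\le\bar\eta_s$ whenever $Q_r(Z)\subset Q_1$, then $U$ is locally H\"older continuous in $Q_1^+$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $s$. Let $\C_r(Z)=B_r(x)\times[0,r)\times(t-r^2,t+r^2)$ and, for $z>0$,
\[
\omega=z|\nabla U|+z^2|\partial_tU|+d(U).
\]
Apply interior estimates on a box of size $z/2$ around $(X,t)$, and use $d(U)\le|U-u|$ and \eqref{poinc}. This shows that $\omega\lesssim\sqrt{\bar\eta_s}$ near every point of $Q_1$.

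We prove the following claim: there are $\vartheta\in(0,\frac14)$ and $\epsilon_0>0$ such that, if $U$ is a solution in $\C_2$ and
\[
B=\sup_{\C_2}\omega,\qquad \epsilon^2=B^2+\int_{\C_2}\big(|\nabla U|^2+|\partial_tU|^2\big)d\sigma\le\epsilon_0^2,
\]
then $\omega\le B/2$ at the point $(x,z,t)=(0,\vartheta,0)$.

Once the claim is known, scaling gives $\sup_{\C_r(Z)}\omega\le\frac12\sup_{\C_{3r/\vartheta}(Z)}\omega$ for all small $r$, locally uniformly in $Z\in Q_1$. Hence $\omega\le Cz^\gamma$ locally, for some $\gamma>0$. H\"older continuity follows by integrating this bound.

\emph{Step 1: the frame.} For small $\epsilon_0$, the values of $U$ lie near $N$. Write $\Pi=\Pi(U)$, and denote its derivatives by subscripts. Put $p_*=U(0,1,0)$ and $\Pi_*=\Pi(p_*)$. For a unit vector $e\in\R^\ell$, define $E$ in $\C_1\cap\{z>0\}$ by
\[
\partial_zE=\Pi_zE,\qquad E=\Pi e\quad\text{on }\{z=1\}.
\]
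From $\Pi^2=\Pi$ we get $\Pi\Pi_z=\Pi_z\Pi^\perp$ and $\Pi\Pi_z\Pi=0$. Thus $\partial_z(\Pi^\perp E)=-\Pi_z\Pi^\perp E$, so $E=\Pi E$ everywhere. It follows that $\Pi\partial_zE=0$ and $|E|\le1$. Since $|\Pi_z|\lesssim B/z$,
\begin{equation}\label{log}
|E-\Pi_*e|+|U-p_*|\lesssim B(1+|\log z|)\qquad\text{in }\C_1 .
\end{equation}

Let $\partial_j$ be a derivative in $x$ or in $t$, and put $J_j=\Pi\partial_jE$. Then $\partial_jE=J_j+\Pi_jE$, and the vector $\Pi_jE$ is normal. Differentiating $\Pi\partial_zE=0$ gives $\Pi\partial_j\partial_zE=-\Pi_j\Pi_zE$. Therefore
\[
\partial_zJ_j=\Pi_zJ_j+(\Pi_z\Pi_j-\Pi_j\Pi_z)E .
\]
Now $J_j\cdot\Pi_zJ_j=0$, and $|J_j|\lesssim B$ on $\{z=1\}$. So
\[
|J_j(x,z,t)|\lesssim B+B\int_z^1|\partial_jU(x,y,t)|\,\frac{dy}y .
\]
Since $a>-1$, Hardy's inequality
\[
\int_0^1z^a\Big(\int_z^1g(y)\frac{dy}y\Big)^2dz\le\frac4{(1+a)^2}\int_0^1z^ag(z)^2dz
\]
applies, and it gives
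\begin{equation}\label{J}
\|J_j\|_{L^2(\C_1,\sigma)}\lesssim B .
\end{equation}
In particular $E\in\W$, $\|\nabla E\|_{L^2(\C_1,\sigma)}\lesssim\epsilon$, and the trace of $E$ lies in $T_uN$.

\emph{Step 2: approximate boundary conditions.} Let $\psi\in C_c^\infty(\C_1)$ be independent of $z$ near $\{z=0\}$. In this step constants may depend on $\psi$. Put $w=\nu(U)$, so that $|w|\le B$ and $w$ has zero trace. The vector $\partial_i(U-w)$ is tangent and $\Pi_iE$ is normal. So the identity $\A(U,\psi E)=0$ reads
\[
\int(\psi\,\partial_tU+\nabla\psi\cdot\nabla U)\cdot E\,d\sigma
=-\int\psi\sum_{j=1}^m\partial_jU\cdot J_j\,d\sigma-\int\psi\sum_{i=1}^{m+1}\partial_iw\cdot\Pi_iE\,d\sigma .
\]
By \eqref{J}, the first term on the right is $O(B\epsilon)$. For the second, use the test function with components $\Xi^k=\psi\,w\cdot(\partial_{p_k}\Pi)(U)E$, which has zero trace. In $\A(U,\Xi)=0$, the terms where the derivative falls on $w$ add up to $\int\psi\sum_i\partial_iw\cdot\Pi_iE\,d\sigma$. The other terms are bounded by
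\[
CB\int_{\C_1}\Big(|\partial_tU|+|\nabla U|\big(1+|\nabla U|+|\nabla E|\big)\Big)d\sigma\lesssim B\epsilon .
\]
By \eqref{log}, replacing $E$ with $\Pi_*e$ on the left costs another $O(B\epsilon)$. Since $e$ is arbitrary, an integration by parts gives
\begin{equation}\label{neu}
\Big|\int\Pi_*(U-p_*)\,(\partial_t+\Delta_a)\psi\,d\sigma\Big|\lesssim B\epsilon .
\end{equation}
Next apply \eqref{chain} with $g=\nu^i$ and $\xi=z^{2s}\psi$. Both $\xi$ and $w$ have zero trace, and $z^{a+2s}=z$. Hence
\begin{equation}\label{dir}
\Big|\int w\,(\partial_t+\Delta_a)(z^{2s}\psi)\,d\sigma\Big|\lesssim\int_{\C_1}z|\nabla U|^2dXdt\le B\int_{\C_1}|\nabla U|\,dXdt\lesssim B\epsilon .
\end{equation}
In the last step we used $\int_0^1z^{-a}dz<\infty$.

\emph{Step 3: linearisation.} Consider solutions $U_k$ with $B_k>0$ and $\epsilon_k\to0$. Along a subsequence, $p_{*,k}\to p\in N$, and
\[
\frac{U_k-p_{*,k}}{B_k}\to W,\qquad \frac{w_k}{B_k}\to R\qquad\text{in }C^1_{\rm loc}(\C_1\cap\{z>0\}).
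\]
Here $R-\Pi^\perp(p)W$ is constant. Put $T=\Pi(p)W$. Both $T$ and $R$ solve the linear equation in $\{z>0\}$, with $|T|\lesssim1+|\log z|$ and $|R|\le1$. By \eqref{neu}, \eqref{dir} and dominated convergence,
\[
\int T(\partial_t+\Delta_a)\psi\,d\sigma=0,\qquad \int R\,(\partial_t+\Delta_a)(z^{2s}\psi)\,d\sigma=0 .
\]

Mollify in $(x,t)$ to obtain $T_h$ and $R_h$. By the equation, $\partial_z(z^a\partial_zT_h)$ and $\partial_z(z^a\partial_zR_h)$ are $O_h(z^a(1+|\log z|))$. So $T_h$, $R_h$, $z^a\partial_zT_h$ and $z^a\partial_zR_h$ are continuous up to $\{z=0\}$, and $T_h,R_h\in\W$. The two identities now say that $z^a\partial_zT_h=0$ and $R_h=0$ on $\{z=0\}$. Thus the even extension of $T_h$ and the odd extension of $R_h$ are weak solutions across $\{z=0\}$. By \cite{ChSe} they satisfy a H\"older estimate independent of $h$.

Let $h\to0$ and use interior estimates. We obtain
\[
z|\nabla W|+z^2|\partial_tW|+|R|\le C_2z^{\gamma}\qquad\text{at }(0,z,0),\quad z<\tfrac14,
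\]
where $C_2$ and $\gamma>0$ do not depend on the sequence. The left side is the limit of $\omega_k/B_k$. Choosing $\vartheta$ with $C_2\vartheta^\gamma<\frac12$, we get the claim by contradiction.
\end{proof}

\subsection{A uniform threshold}

\begin{proposition}\label{prop:unif}
There is a universal $\eta_2>0$ such that, for every $s\in(0,1)$, every bounded stationary solution of \eqref{HM} in $Q_1^+$ with $\E_1\le\eta_2$ is continuous in $Q_{1/2}^+$.
\end{proposition}

\begin{proof}
We take $\eta_2$ small compared with $\bar\eta_{1/2}$. Then \eqref{morrey} and Proposition \ref{prop:fixed} settle the case $s=\frac12$. Let $s\neq\frac12$. Let $\Sigma$ be the set of points of $Q_{1/2}$ with no neighbourhood in which $U$ is continuous, and suppose that $\Sigma\ne\emptyset$.

\emph{Step 1: blow-up at the least density.} By \eqref{mon}, the density $\theta(Z)=\lim_{r\to0}\Theta(Z,r)$ exists. Since $\Theta(\cdot,r)$ is continuous, \eqref{mon} also gives
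\[
\limsup_{Z'\to Z,\ r\to0}\Theta(Z',r)\le\theta(Z).
\]
Together with \eqref{ET}, \eqref{lei} and Proposition \ref{prop:fixed}, this shows that $\theta_*:=\inf_\Sigma\theta>0$.

Choose $Z_k=(x_k,t_k)\in\Sigma$ with $\theta(Z_k)\to\theta_*$. Then choose $r_k>0$ with $kr_k\to0$, so small that every $Z'$ within parabolic distance $kr_k$ of $Z_k$ lies in $Q_{1/2}$ and satisfies $\Theta(Z',r)\le\theta(Z_k)+1/k$ for $r\le kr_k$. Put
\[
U_k(X,t)=U(x_k+r_kX,\,t_k+r_k^2t).
\]
Denote by $\mu_k$ and $\Theta_k$ the corresponding rescalings of $\mu$ and $\Theta$.

By \eqref{morrey}, along a subsequence $U_k\to U_\infty$ in $L^2_{\rm loc}(\sigma)$, the first derivatives converge weakly, and $\mu_k\rightharpoonup\mu_\infty$. Also $\D(Z,r)\lesssim\eta_2$ for $U_\infty$ on all cylinders. The bound on time slices in \eqref{morrey} gives equicontinuity and controls the Gaussian tails. So for each $r$, locally uniformly in $Z$,
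\[
\Theta_k(Z,r)\to\Theta_\infty(Z,r):=r^{-2}\int_{\{r^2<t-t'<4r^2\}}K_Z\,d\mu_\infty .
\]
The limit is nondecreasing in $r$ and at most $\theta_*$. The closed set
\[
S=\{Z:\ \Theta_\infty(Z,r)=\theta_*\ \text{for all }r>0\}
\]
contains the origin. In particular $\mu_\infty\neq0$ in $\{t<0\}$.

\emph{Step 2: three properties of the limit.}

(a) \emph{Let $Z=(x,t)\in S$ and $D_Z=2(t'-t)\partial_{t'}+(X'-x)\cdot\nabla$. Then, as distributions in $\{t'<t\}$,}
\[
D_ZU_\infty=0,\qquad D_Z\mu_\infty=-(1+2s)\mu_\infty .
\]
Translate $Z$ to the origin. By \eqref{mon}, $\V U_k\to0$ in $L^2_{\rm loc}(\sigma)$ for negative times, which gives the first identity. By \eqref{key},
\[
\int K(\partial_t\psi+b\cdot\nabla\psi)\,d\mu_\infty\ge0\qquad\text{for }\psi\ge0 .
\]
As $\mu_\infty$ has polynomial growth, we may take $\psi=\chi\pm\psi_0$. Here $\chi$ is as in \eqref{chi}, and $\psi_0$ is smooth and compactly supported with $|\psi_0|\le\chi$. The contribution of $\chi$ is $\Theta_\infty(0,r_2)-\Theta_\infty(0,r_1)=0$, so that of $\psi_0$ vanishes as well. Since $r_1,r_2$ are arbitrary, $\partial_t(K\mu_\infty)+\div(bK\mu_\infty)=0$. This is the second identity.

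(b) \emph{We have $u_k\to u_\infty$ locally uniformly outside $S$. If $\overline{Q_r(Z)}\cap S=\emptyset$, then $r|\nabla_xu_\infty|+r^2|\partial_tu_\infty|\lesssim\sqrt{\eta_2}$ in $Q_{r/4}(Z)$.}

Indeed, if $Z'\notin S$, then $\Theta_\infty(Z',\rho)<\theta_*$ for some $\rho$. By \eqref{mon}, for large $k$ the density of $U_k$ is less than $\theta_*$ in a fixed neighbourhood of $Z'$. By the definition of $\theta_*$, $U_k$ is continuous there. So Proposition \ref{prop:cont} applies to $U_k$ in $Q_r(Z)$ for large $k$, and (b) follows.

(c) \emph{Let $\xi\ge0$ be smooth with compact support. Suppose that $\spt\xi\cap\{z=0\}$ misses $S$, and that $|u_\infty-p_0|\le\kappa$ on this set for some $p_0\in N$. Then}
\[
2\int\xi\,d\mu_\infty\le-\A(\phi(U_\infty),\xi).
\]
This is the limit of \eqref{one} for $U_k$, which applies for large $k$ by (b).

\emph{Step 3: the case $S\cap\{t<0\}=\emptyset$.} Letting $r\to\infty$ in (b), we see that $u_\infty$ is a constant $p_0\in N$ for $t<0$. After removing a spatial cutoff, we may use (c) with $\xi=\chi K$. By (a),
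\[
2\int\chi K\,d\mu_\infty\le-\int\chi K\,\V\big(\phi(U_\infty)\big)\,d\sigma=0 .
\]
So $\mu_\infty=0$ in $\{t<0\}$, a contradiction.

\emph{Step 4: the case $S\cap\{t<0\}\neq\emptyset$.} Let $Z_1=(x_1,t_1)\in S$ with $t_1<0$. By (a), both $U_\infty$ and $\mu_\infty$ are annihilated in $\{t<t_1\}$ by
\[
D_0-D_{Z_1}=2t_1\partial_t+x_1\cdot\nabla_x,\qquad [D_0-D_{Z_1},D_0]=4t_1\partial_t+x_1\cdot\nabla_x .
\]
Hence they are annihilated there by $\partial_t$ and by $x_1\cdot\nabla_x$. By self-similarity about the origin, the same is true in all of $\{t<0\}$, to which we now restrict.

Let $L\subset\R^m$ be the span of all such $x_1$, and write $x=(x',x'')\in L^\perp\times L$. Then $S\subset\{x'=0\}$, and $U_\infty$ is a $0$-homogeneous function of $(x',z)$ alone. We claim that
\[
\osc_{\{x'\ne0\}}u_\infty\lesssim\sqrt{\eta_2}.
\]
If $\dim L^\perp\ge2$, this follows from the bound $|\nabla_xu_\infty|\lesssim\sqrt{\eta_2}/|x'|$ in (b), because the unit sphere of $L^\perp$ is connected. If $\dim L^\perp=1$, then $u_\infty$ takes two values. For a unit vector $y\in L^\perp$, \eqref{poinc} shows that the mean square of $u_\infty(\cdot+y)-u_\infty$ on any unit cylinder is $O(\eta_2)$, and the claim follows. If $L^\perp=\{0\}$, there is nothing to prove.

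So, for small universal $\eta_2$, we may use (c) with
\[
\xi=\xi_1(|(x',z)|)\,\xi_2(x'',t),\qquad \xi_1\in C_c^\infty(0,\infty),\quad \xi_2\in C_c^\infty(L\times(-\infty,0)),
\]
where $\xi_1,\xi_2\ge0$. We have $\partial_t\phi(U_\infty)=0$ and $\nabla\phi(U_\infty)\cdot\nabla\xi=0$, so $\int\xi\,d\mu_\infty=0$. Thus $\mu_\infty$ is supported in $\{x'=0,\ z=0\}$. Being nonzero and invariant under translations in $(x'',t)$, it is a positive multiple of the Lebesgue measure of that set. As a distribution it is therefore homogeneous of degree $-(\dim L^\perp+1)$. By (a), this forces $2s=\dim L^\perp$, which is impossible for $s\in(0,1)\setminus\{\frac12\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HM} and Corollary \ref{cor:HM}]
As in the proof of Theorem \ref{thm:GL}, we reduce to a bounded solution in $Q_1^+$ with $\E_1$ small. It is continuous in $Q_{1/2}^+$ by Proposition \ref{prop:unif}. The estimate follows from \eqref{morrey} and Proposition \ref{prop:cont}, and smoothness from Lemma \ref{lem:smooth}.

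At a singular point $(x,t)$ we therefore have $\E(U,(x,t+r^2/8),r)>\eta_0$ for all small $r$. By Vitali's covering lemma, the $(m+2-2s)$-dimensional measure of a compact set of singular points is at most $C\mu(\Omega\cap\{z<\delta\})$ for every $\delta>0$, where $\Omega$ is a fixed compact neighbourhood. This tends to zero with $\delta$.

For the corollary, apply the theorem with radius $r/4$ at each point of $B_{r/2}(x_0)$. There $\E\lesssim\delta_s\Psi\simeq(1-s)\Psi/s$.
\end{proof}

\subsection{Optimality of the threshold}

\begin{proposition}\label{prop:sharp}
Let $m\ge3$, $N=\Sp^2\subset\R^3$ and $F(p)=\frac14(1-|p|^2)^2$. There is $C_m$ such that, for every $s\in(0,1)$:
\begin{enumerate}
\item[(i)] some time-independent stationary solution of \eqref{HM} has $\E_1\le C_m$ and a trace which is discontinuous at $x=0$;
\item[(ii)] there are time-independent regular solutions $U_\lambda$ of \eqref{GL} with $\E_1\le C_m$, such that $\sup_{B_\rho}|\nabla_xu_\lambda|\to\infty$ as $\lambda\to\infty$ for every $\rho\in(0,1)$.
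\end{enumerate}
\end{proposition}

\begin{proof}
Write $x=(x',x'')\in\R^3\times\R^{m-3}$.

(i) Let $U$ be the extension of $u=x'/|x'|$. By symmetry and homogeneity, $(-\Delta)^su=c_s|x'|^{-2s}u$. The kernel of $(-\Delta)^s$ is comparable to $s(1-s)|y|^{-m-2s}$, so
\[
c_s\simeq s(1-s)\int\frac{|u(e_1)-u(e_1+y)|^2}{|y|^{m+2s}}\,dy\lesssim s(1-s)\int\frac{\min\{1,|y|^2\}}{|y|^{m+2s}}\,dy\lesssim1 .
\]
Test the equation with $\xi U$, where $\xi=\xi_1(|(x',z)|)\xi_2(x'')$ is a cutoff equal to $1$ on $B_1\times[0,1)$. Since $\nabla\xi\cdot\nabla U=0$,
\[
\delta_s\int\xi z^a|\nabla U|^2dX=c_s\int\xi|x'|^{-2s}dx\lesssim1 .
\]
The solution is regular away from $\{x'=0,\ z=0\}$. Its energy in a $\delta$-neighbourhood of this set is locally $O(\delta^{3-2s})=o(\delta)$. A cutoff argument then gives \eqref{stat}.

(ii) On $B_1\times(0,1)$, minimise $\frac{\delta_s}2\int z^a|\nabla U|^2+\lambda\int F(u)$ among maps with $U(Ox',x'',z)=OU(x',x'',z)$ for all $O\in O(3)$. By truncation there is a minimiser with $|U_\lambda|\le1$. It solves \eqref{GL} by symmetric criticality. Being bounded, it is regular by the linear theory applied to its difference quotients. The competitor $(1-z^{2s})x'/|x'|$ has energy at most
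\[
C\delta_s\Big(s+\frac{s^2}{1-s^2}\Big)\lesssim1 .
\]
Hence $\E_1\lesssim1$ and $\int_{B_1}F(u_\lambda)\lesssim1/\lambda$. Since $u_\lambda(0)=0$ by symmetry, the gradients cannot stay bounded in any $B_\rho$.
\end{proof}

\appendix

\section{A uniform mean value inequality}

\begin{lemma}\label{lem:mean}
Let $w\in\W$ be nonnegative and continuous in a neighbourhood of $Q_r^+(Z)\cup\{Z\}$, and let $\beta\ge0$. Suppose that $\A(w,\xi)\le\beta\int\xi\,dx\,dt$ for all test functions $\xi\ge0$ in $Q_r^+(Z)$. Then, with $C$ depending only on $m$,
\[
w(Z)\le C\fint_{Q_r^+(Z)}w\,d\sigma+C\beta r^{2s}.
\]
\end{lemma}

\begin{proof}
We may take $Z=0$ and $r=1$. The kernel $\G$ is even in $z$, and direct computation gives
\[
(\partial_t+\Delta_a)\G=0,\qquad \delta_s\int_{z>0}z^a\G\,dX=1,\qquad \int_{-1}^0\!\int_{\R^m}\G(x,0,t)\,dx\,dt=\frac1{\Gamma(1+s)} .
\]
Let $0\le\psi\le1$ be a smooth function of $(|X|^2,t)$. We require $\psi=1$ for $|X|\le\frac12$, $t\ge-\frac12$, and $\psi=0$ if $|X|\ge\frac34$ or $t\le-\frac34$. Since $\partial_z\psi/z$ is bounded,
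\[
|(\partial_t+\Delta_a)(\psi\G)|\le C/\Gamma(s)\le Cs .
\]
Test with approximations of $\psi\G\mathbf 1_{\{t<-\tau\}}$ and integrate by parts. This gives
\[
\delta_s\int_{\{t=-\tau\}}z^aw\,\psi\G\,dX\le Cs\int_{Q_1^+}w\,d\sigma+\frac{\beta}{\Gamma(1+s)} .
\]
As $\tau\to0$ the left side tends to $w(0)$. We conclude because $\sigma(Q_1^+)\simeq1/s$.
\end{proof}

\section{Smoothness of continuous solutions}

\begin{lemma}\label{lem:smooth}
If a solution $U$ of \eqref{HM} is continuous up to $\{z=0\}$, then $u$ is smooth.
\end{lemma}

\begin{proof}
The statement is qualitative, so constants may depend on $s$ and $U$. Fix a point $Z$. Near $u(Z)$, use coordinates on $\R^\ell$ centred at that point, made of coordinates of $\pi(p)\in N$ and of the components of $\nu(p)$ in a normal frame. By \eqref{chain}, in these coordinates $U$ becomes a weak solution $Y$ of a system
\begin{equation}\label{sys}
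(\partial_t-\Delta_a)Y=\sum_i\mathsf B(Y)(\partial_iY,\partial_iY),
\end{equation}
where $\mathsf B(Y)$ is a bilinear map depending smoothly on $Y$. Each component of $Y$ satisfies a homogeneous Neumann or Dirichlet condition on $\{z=0\}$.

We claim that for every system of this form there is $\kappa'>0$ with the following property. If $|Y|\le\kappa'$ and $\nabla Y\in L^2(\sigma)$, then $\partial Y\in L^\infty_{\rm loc}$ and $\nabla\partial Y\in L^2_{\rm loc}(\sigma)$, for $\partial=\partial_{x_j}$ and for $\partial=\partial_t$.

Let $\tilde Y$ be the translate of $Y$ by $h$ in such a direction. Put
\[
H=\tilde Y-Y,\qquad q=|Y|^2+|\tilde Y|^2,\qquad g^2=|\nabla Y|^2+|\nabla\tilde Y|^2 .
\]
For small $\kappa'$ we have
\[
(\partial_t-\Delta_a)|H|^2\le-\tfrac32|\nabla H|^2+C|H|^2g^2,\qquad (\partial_t-\Delta_a)q\le-g^2,\qquad |\nabla q|\le C\kappa'g .
\]
Choosing first $M$ large and then $\kappa'$ small, we get
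\[
(\partial_t-\Delta_a)\big(|H|^2(1+Mq)\big)\le-|\nabla H|^2 .
\]
This holds weakly, with homogeneous Neumann condition. Indeed, the test functions used vanish on $\{z=0\}$ in the Dirichlet components, and the chain rule in $t$ is justified by mollification. By local boundedness \cite{ChSe} and by testing with a cutoff, on concentric boxes $\C_\rho\subset\C_{\rho'}$ we obtain
\[
\|H\|_{L^\infty(\C_\rho)}+\|\nabla H\|_{L^2(\C_\rho,\sigma)}\le C(\rho'-\rho)^{-\alpha}\|H\|_{L^2(\C_{\rho'},\sigma)}
\]
for some $\alpha$.

It remains to show that $\|H\|_{L^2(\sigma)}=O(h)$ locally. This is clear for translations in $x$. For translations in $t$, integrate \eqref{sys} over $(t,t+h)$ against $\psi H(\cdot,t)$, where $\psi$ is a cutoff, and then integrate in $t$. With the last estimate, this gives
\[
\|H\|^2_{L^2(\C_\rho,\sigma)}\le Ch\big(\|\psi H\|_{L^\infty}+\|\nabla(\psi H)\|_{L^2(\sigma)}\big)\le Ch(\rho'-\rho)^{-\alpha-1}\|H\|_{L^2(\C_{\rho'},\sigma)} .
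\]
Young's inequality and the iteration lemma prove the claim.

Now suppose that, near $Z$, $\partial^\beta Y\in L^\infty$ and $\nabla\partial^\beta Y\in L^2(\sigma)$ for all derivatives in $(x,t)$ of order $|\beta|\le k$. This is true for $k=0$. By the Leibniz rule, the vector $(\epsilon^{|\beta|}\partial^\beta Y)_{|\beta|\le k}$ solves a system of the form \eqref{sys} whose coefficients do not depend on $\epsilon>0$. Since $Y$ is continuous and $Y(Z)=0$, this vector is as small as we wish near $Z$ when $\epsilon$ is small. The claim then gives the same statement for $k+1$. As $Z$ and $k$ are arbitrary, $u$ is smooth.
\end{proof}

\end{document}
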